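\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[On convexity and smoothness of the quasihyperbolic distance]
{On exponential convexity and smoothness of the quasihyperbolic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kl\'en, Rasila and Talponen that, in a
convex domain of a uniformly smooth Banach space, the quasihyperbolic distance
$k(x_0,\cdot)$ is continuously Fr\'echet differentiable away from $x_0$. The key
observation is that $e^{k(x_0,\cdot)}$ is a convex function. The proof uses no
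geodesics, and its only tool from functional analysis is the Hahn--Banach
theorem. As a complement, we find the optimal H\"older exponent of the derivative.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{quasihyperbolic metric} $k$ goes back to the work of Gehring, Palka and
Osgood \cite{GO,GP} on quasiconformal mappings and uniform domains. Its
definition involves only lengths and distances, and V\"ais\"al\"a made it the
basis of a theory of quasiconformality in Banach spaces, see \cite{V99}. Whether
the balls of this metric are smooth was discussed by Gehring and Vuorinen already
in the 1970s.

For convex domains of uniformly smooth Banach spaces the affirmative answer is
due to Kl\'en, Rasila and Talponen \cite[Theorem 2.7]{KRT}. Their argument starts
from the existence of geodesics, bends a geodesic in two opposite directions, and
estimates the lengths of the resulting paths (see also Remark \ref{rem:KRT}).
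Other approaches are available when the norm comes from an inner product. As noted
in \cite{IP}, the smoothness of the balls in a convex domain of a Hilbert space
follows by combining \cite[Theorem 5.13]{V07} with \cite[Theorem 2.13]{MV}.
Recently Ikonen and Pandey \cite[Theorems 1.7 and 1.8]{IP} obtained
$C^{1,1/2}$-regularity in convex domains of $\R^n$, and for balls of small radius
in all proper subdomains, by means of Alexandrov curvature bounds.

In this paper we prove the theorem of \cite{KRT}, in its full generality, by
elementary convex analysis. The new ingredient is the convexity of
$e^{k(x_0,\cdot)}$. It refines the known convexity of quasihyperbolic balls
\cite{MV,RT}, and we have not found it in the literature.

After explaining the idea and fixing the notation, we give the complete proof in
Section \ref{sect:smooth}. Section \ref{sect:modulus}, which is not needed for
this purpose, contains a quantitative estimate and an example showing that the
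resulting H\"older exponent is sharp.

\subsection{Geometric motivation of the proof}

Let $\Omega$ be a convex domain in a real Banach space $\X$, with
$\partial\Omega\neq\emptyset$, and write $d(x)=d(x,\partial\Omega)$. For
$x,y\in\Omega$ one sets
\[
k(x,y)=\inf_\gamma \ell_k(\gamma),\qquad
\ell_k(\gamma)=\int_\gamma\frac{\|dz\|}{d(z)},
\]
where $\gamma$ runs over the rectifiable paths from $x$ to $y$ in $\Omega$.
Throughout, we fix $x_0\in\Omega$ and put
\[
u(x)=k(x_0,x),\qquad F(x)=e^{u(x)},\qquad m(x)=F(x)/d(x).
\]

Consider the upper half-plane with $x_0=(0,1)$. On the vertical axis
$u(0,b)=|\log b|$ is not convex, but $F(0,b)=\max\{b,1/b\}$ is. We will see that
$F$ is always convex. At a point $x\ne x_0$ the function $F$ cannot change faster
than at the rate $m(x)$, and it decreases at this rate along short paths back to
$x_0$. Hence all its subgradients at $x$ have norm $m(x)$. They form a convex
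set, and a sphere in the dual of a uniformly smooth space contains no segment.
So there is just one subgradient, and the graph of $F$ has no corner at $x$.

\subsection{Preliminaries}

The space $\X$ is \emph{uniformly smooth} if $\mu(\tau)/\tau\to0$ as
$\tau\to0^+$, where
\[
\mu(\tau)=\sup\Big\{\frac{\|v+h\|+\|v-h\|}{2}-1\colon \|v\|=1,\ \|h\|=\tau\Big\}.
\]

The function $d$ is $1$-Lipschitz. It is also concave on $\Omega$, because a
convex combination of two balls contained in $\Omega$ is a ball contained in
$\Omega$. If $t=\|x-y\|<d(x)$, then
\begin{equation}\label{eq:local}
\frac{t}{d(x)+t}\le k(x,y)\le\frac{t}{d(x)-t}.
\end{equation}
Indeed, the upper bound comes from the segment $[x,y]$, and every path from $x$
to $y$ has an initial part of length at least $t$ within distance $t$ of $x$. In
particular, $u$, $F$ and $m$ are continuous.

Since $1/d$ is uniformly continuous near any path in $\Omega$, it is enough to
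use polygonal paths in the definition of $k$. Such a path $\gamma$, parametrized
by quasihyperbolic length, is piecewise $C^1$ with $\|\gamma'\|=d(\gamma)$. Thus
$(d\circ\gamma)'\le d\circ\gamma$ a.e., which gives the familiar bound
\begin{equation}\label{eq:growth}
d(\gamma(t))\le e^t\,d(\gamma(0)).
\end{equation}

Finally, by the Hahn--Banach theorem, a continuous convex function $G$ on
$\Omega$ has a \emph{subgradient} at each $y\in\Omega$, that is, a functional
$f\in\X^*$ with $G(z)\ge G(y)+f(z-y)$ for all $z\in\Omega$, see
\cite[Proposition 1.11]{Ph}.

\section{On smoothness of the quasihyperbolic distance}\label{sect:smooth}

The two lemmas below hold for any norm. Martio and V\"ais\"al\"a \cite{MV} and
Rasila and Talponen \cite{RT} proved the convexity of balls by averaging two
paths pointwise. We use the same device, but we let the shorter path wait at
$x_0$ and compute the cost of the waiting.

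\begin{lem}\label{lm:convex}
The function $F=e^{k(x_0,\cdot)}$ is convex on $\Omega$.
\end{lem}

\begin{proof}
Let $a,b\in\Omega$ and $0<s<1$. Take polygonal paths $\alpha$ and $\beta$ from
$x_0$ to $a$ and $b$, of quasihyperbolic lengths $A$ and $B$. By symmetry we may
assume that $T=B-A\ge0$. Parametrize $\beta$ on $[0,B]$ and $\alpha$ on $[T,B]$
by quasihyperbolic length, and put $\alpha=x_0$ on $[0,T]$. The path
$\gamma=(1-s)\alpha+s\beta$ joins $x_0$ to $(1-s)a+sb$, and by concavity
\[
d(\gamma)\ge(1-s)\,d(\alpha)+s\,d(\beta).
\]
On $[T,B]$ the right-hand side is at least $\|\gamma'\|$, so
$\|\gamma'\|/d(\gamma)\le1$. On $[0,T]$ we have $\|\gamma'\|=s\,d(\beta)$, and
$d(\alpha)=d(x_0)\ge e^{-t}d(\beta)$ by \eqref{eq:growth}. Therefore
\[
\ell_k(\gamma)\le\int_0^T\frac{s\,dt}{(1-s)e^{-t}+s}+A
=\log(1-s+se^T)+A=\log\big((1-s)e^A+se^B\big).
\]
Taking the infimum over $\alpha$ and $\beta$ gives
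$F((1-s)a+sb)\le(1-s)F(a)+sF(b)$.
\end{proof}

\begin{lem}\label{lm:slope}
Let $x\in\Omega$.
\begin{enumerate}
\item[(i)] Every subgradient $f$ of $F$ at $x$ satisfies $\|f\|\le m(x)$.
\item[(ii)] If $x\neq x_0$ and $\eps>0$, then
$F(x)-F(z)>(1-\eps)\,m(x)\|x-z\|$ for some $z\in\Omega\setminus\{x\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the triangle inequality and \eqref{eq:local}, as $h\to0$,
\[
f(h)\le F(x+h)-F(x)\le F(x)\big(e^{k(x,x+h)}-1\big)=m(x)\|h\|+o(\|h\|).
\]

(ii) For small $t>0$ take a path from $x_0$ to $x$ of quasihyperbolic length less
than $u(x)+t^2$, and a point $z$ on it with $\|x-z\|=t$. Then
$u(z)+k(z,x)<u(x)+t^2$, so $u(z)\le u(x)-t/d(x)+o(t)$ by \eqref{eq:local}. Hence
$F(z)\le F(x)-m(x)t+o(t)$ as $t\to0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Omega$ be a convex domain in a uniformly smooth Banach space $\X$, and let
$x_0\in\Omega$. Then $u=k(x_0,\cdot)$ is continuously Fr\'echet differentiable on
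$\Omega\setminus\{x_0\}$, and $\|u'(x)\|=1/d(x)$ there.
\end{thm}

\begin{proof}
By Lemma \ref{lm:convex} we may choose a subgradient $f_y$ of $F$ at each
$y\in\Omega$. Put $g_y=f_y/m(y)$, so that $\|g_y\|\le1$ by Lemma
\ref{lm:slope}(i).

Fix $x\ne x_0$ and $\tau>0$. Take $z$ from Lemma \ref{lm:slope}(ii) with
$\eps=\tau^2$, and let $v=(x-z)/\|x-z\|$. Since $f_y(y-z)\ge F(y)-F(z)$, we have
\[
g_y(x-z)\ge\frac{F(y)-F(z)}{m(y)}-\|x-y\|.
\]
The right-hand side is continuous in $y$ and exceeds $(1-\tau^2)\|x-z\|$ at
$y=x$. Thus $g_y(v)>1-\tau^2$ for all $y$ in a neighborhood of $x$. For such $y$
and for $\|h\|=\tau$,
\begin{align*}
(g_y-g_x)(h)&=g_y(v+h)+g_x(v-h)-g_y(v)-g_x(v)\\
&\le\|v+h\|+\|v-h\|-2+2\tau^2\le2\mu(\tau)+2\tau^2,
\end{align*}
so $\|g_y-g_x\|\le2\mu(\tau)/\tau+2\tau$. As $\tau$ can be arbitrarily small,
$\|g_x\|=1$ and $y\mapsto g_y$ is norm continuous at $x$. Then so is
$y\mapsto f_y=m(y)g_y$, and the subgradient inequalities at $x$ and $y$ give
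\[
0\le F(y)-F(x)-f_x(y-x)\le(f_y-f_x)(y-x)=o(\|y-x\|),\quad y\to x.
\]
Hence $F'(x)=f_x$, and $u=\log F$ has the continuous derivative
$u'(x)=g_x/d(x)$.
\end{proof}

Since $u'$ does not vanish, the Implicit Function Theorem shows that the
quasihyperbolic spheres $\{u=r\}$, $r>0$, are $C^1$ hypersurfaces.

\begin{rem}
The estimate of $g_y-g_x$ is the one behind \v{S}mulian's classical lemma, see
\cite[Section I.1]{DGZ}. The passage from continuous subgradients to
differentiability is also standard, see \cite[Proposition 2.8]{Ph}. The identity
$\|u'\|=1/d$ appears, under differentiability assumptions on $u$ and on a
geodesic, in the proof of \cite[Theorem 3.3]{RTZ}.
\end{rem}

\begin{rem}\label{rem:KRT}
The computation in the proof of \cite[Theorem 2.7]{KRT} bounds
$u(x+h)+u(x-h)-2u(x)$ from above. To deduce differentiability one also needs
control from below. This would follow from the convexity of $k$, which is
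asserted in the proof of \cite[Theorem 2.4]{KRT} (we refer to the arXiv version).
The half-plane shows that $u$ need not be convex, and neither need $e^{cu}$ for
any $0<c<1$. Lemma \ref{lm:convex} is therefore the natural substitute for that
assertion.
\end{rem}

\section{On the modulus of continuity of the derivative}\label{sect:modulus}

At the end of the proof of \cite[Theorem 2.7]{KRT} there are further statements
on the uniform continuity of $u'$ and on power type estimates, corresponding to
H\"older exponents up to $(p-1)/2$ when $\mu$ has power type $p$. We recover them
with the exponent $1-1/p$. Here we do bend paths as in \cite{KRT}, using a linear
perturbation in place of a quadratic one.

\begin{thm}\label{thm:modulus}
In the setting of Theorem \ref{thm:main}, let $\delta>0$ and let $E$ be the set
of points of $\Omega$ at distance at least $\delta$ from both $x_0$ and
$\partial\Omega$. There is a constant $C=C(\delta)$ such that
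\[
\|u'(x)-u'(y)\|\le C\,\frac{\mu(\tau)+\|x-y\|}{\tau},
\qquad x,y\in E,\quad 0<\tau\le1.
\]
In particular, $u'$ is uniformly continuous on $E$. If $\mu(\tau)\le K\tau^p$
with $1<p\le2$, then $u'$ is H\"older continuous on $E$ with exponent $1-1/p$.
\end{thm}

\begin{proof}
Dilations preserve $k$, so we may assume $\delta=1$. Then $\|u'\|\le1$ on $E$.
Let $x\in E$ and $0<\|h\|\le\tau/2$, and write
\[
R_x(h)=u(x+h)-u(x)-u'(x)h .
\]
Lemma \ref{lm:convex} gives $e^{u(x+h)-u(x)}\ge1+u'(x)h$. Since
$\log(1+a)\ge a-a^2$ for $|a|\le1/2$, it follows that $R_x(h)\ge-\|h\|^2$.

Put $t=\|h\|/\tau\le1/2$. Let $\gamma$ be a polygonal path from $x$ to $x_0$,
parametrized by norm length. The paths
\[
\gamma_\pm(s)=\gamma(s)\pm\max\{1-s/t,0\}\,h
\]
join $x\pm h$ to $x_0$ and agree with $\gamma$ for $s\ge t$. For $s\le t$ all
three paths stay within distance $t$ of $x$, where $d\ge1/2$. So on $[0,t]$
\[
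\frac1{d(\gamma_\pm)}\le\frac1{d(\gamma)}+4\|h\|,\qquad
\|\gamma_+'\|+\|\gamma_-'\|\le2+2\mu(\tau)\le4,
\]
and hence
$\ell_k(\gamma_+)+\ell_k(\gamma_-)\le2\ell_k(\gamma)+t\,(4\mu(\tau)+16\|h\|)$.
Taking the infimum over $\gamma$ yields
$R_x(h)+R_x(-h)\le t\,(4\mu(\tau)+16\|h\|)$. Together with the lower bound for
$R_x(\pm h)$ this gives
\begin{equation}\label{eq:rem}
|R_x(h)|\le\big(4\mu(\tau)+17\|h\|\big)\,\|h\|/\tau .
\end{equation}

Now let $x,y\in E$. If $0<\|x-y\|\le\tau/4$, the desired estimate follows by
applying \eqref{eq:rem} to the three terms on the right of
\[
(u'(y)-u'(x))h=R_x(y-x+h)-R_x(y-x)-R_y(h),\qquad\|h\|=\|x-y\|.
\]
If $\|x-y\|>\tau/4$, it follows from $\|u'\|\le1$. For the last claim take
$\tau=\min\{1,\|x-y\|^{1/p}\}$.
\end{proof}

For Hilbert spaces we may take $p=2$, and the exponent $1/2$ agrees with the one
obtained in $\R^n$ in \cite{IP}. The exponent cannot be improved for any $p$.

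\begin{example}
Let $\X$ be $\R^2$ with the $\ell^p$ norm, $1<p\le2$, so that
$\mu(\tau)\le\tau^p/p$. Let $\Omega=\R\times(-1,1)$ and $x_0=(0,0)$. Then $u'$ is
not H\"older continuous at $(1,0)$ with any exponent greater than $1-1/p$.
\end{example}

\begin{proof}
Let $1/q=1-1/p$. Here $d(a,b)=1-|b|$ and horizontal translations preserve $k$.
Thus
\[
u(a+c,b)\le k\big((0,0),(c,0)\big)+k\big((c,0),(a+c,b)\big)\le|c|+u(a,b),
\]
so $|\partial_1u|\le1$. By Theorem \ref{thm:main}, at the point $(1,b)$,
\[
|\partial_1u|^q+|\partial_2u|^q=(1-|b|)^{-q}\ge1+q|b|.
\]
Hence $|\partial_2u(1,b)|\ge(q|b|)^{1/q}$, whereas $\partial_2u(1,0)=0$ by
symmetry.
\end{proof}

\end{document}
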